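\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Automorphisms of order 3 up to isomorphism]
{Non-symplectic automorphisms of order 3 on $K3$ surfaces up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-symplectic automorphisms of order 3 on complex $K3$ surfaces fall into 24 types, given by the invariants $(\rho,s)$ of a 3-elementary lattice with $22-\rho-2s\geq0$. We classify them up to isomorphism when equality holds. For instance, those with only isolated fixed points are parametrized by $\C^2\times(\C^4/\pm1)$. It follows that all 24 moduli spaces are rational, which settles the two cases left open by Ma, Ohashi and Taki. We also prove rationality for the seven types of order 5.
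\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex $K3$ surface with N\'eron-Severi lattice $S_X$ and a non-zero holomorphic 2-form $\omega_X$. An automorphism $\varphi$ of order 3 is \textit{non-symplectic} if $\varphi^*\omega_X\neq\omega_X$. Replacing $\varphi$ by its inverse if necessary, we assume that $\varphi^*\omega_X=\zeta\omega_X$, where $\zeta=e^{2\pi i/3}$. The invariant lattice $S=H^2(X,\Z)^\varphi\subset S_X$ is even and hyperbolic, and $S^*/S\simeq(\Z/3\Z)^s$ for some $s$. Let $\rho$ be its rank. We call $(\rho,s)$ the \textit{type} of $(X,\varphi)$.

We begin with what is known. Extending Nikulin's work on involutions \cite{Ni2}, Taki \cite[Theorem 1.1]{Ta} and Artebani and Sarti \cite{AS} showed that an even hyperbolic 3-elementary lattice occurs exactly when $22-\rho-2s\geq0$. This gives 24 types. The fixed locus $X^\varphi$ consists of $\rho/2-1$ points and $(6+\rho-2s)/4$ smooth curves, of total genus $(22-\rho-2s)/4$.

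This classification does not list the pairs of a given type. Nor does the lattice alone decide whether $\varphi$ exists on a given surface: the $K3$ surfaces with $S_X\simeq S$ have $20-\rho$ moduli, while the pairs $(X,\varphi)$ have half as many. Their isomorphism classes form an irreducible variety $\M_{\rho,s}$ \cite{AS,DK,MOT}. The pairs with $S_X=S$, which are those studied in \cite{Ta}, form the complement of countably many hypersurfaces in it.

Ma, Ohashi and Taki \cite[Theorem 1.1]{MOT} proved that $\M_{\rho,s}$ is rational for all types except possibly $(8,7)$ and $(10,6)$. As far as we know, these two cases have remained open. Both lie on the boundary $22-\rho-2s=0$, where no fixed curve moves in a linear system. The type $(8,7)$ is the exceptional case of Taki's theorem, in which only three points are fixed.

We determine the isomorphism classes along the whole boundary. Write $\frac1m(a_1,\dots,a_n)$ for the quotient of $\C^n$ by the group $\mu_m$ of $m$-th roots of unity acting with weights $a_1,\dots,a_n$.

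\begin{thm}\label{main}
Let $(\rho,s)$ be the invariants of an even hyperbolic 3-elementary lattice $S$.
\begin{itemize}
\item[(1)] If $22-\rho-2s=0$, then $\M_{\rho,s}$ is isomorphic to the variety in Table \ref{tab}.
\item[(2)] If $22-\rho-2s\geq0$, then $\M_{\rho,s}$ is a rational variety of dimension $10-\rho/2$, without exception.
\end{itemize}
\end{thm}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$(\rho,s)$ & $S$ & fixed curves, points & $\M_{\rho,s}$\\ \hline
$(8,7)$ & $U(3)\oplus E_6^*(3)$ & $0,\ 3$ & $\frac12(0,0,1,1,1,1)$\\ \hline
$(10,6)$ & $U(3)\oplus A_2^{\oplus4}$ & $1,\ 4$ & $\frac13(0,1,1,2,2)$\\ \hline
$(12,5)$ & $U\oplus A_2^{\oplus5}$ & $2,\ 5$ & $\frac14(1,1,2,3)$\\ \hline
$(14,4)$ & $U\oplus E_6\oplus A_2^{\oplus3}$ & $3,\ 6$ & $\frac15(1,2,3)$\\ \hline
$(16,3)$ & $U\oplus E_8\oplus A_2^{\oplus3}$ & $4,\ 7$ & $\PP(1,2,3)\setminus\{x_3^2=x_2^3\}$\\ \hline
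$(18,2)$ & $U\oplus E_8\oplus E_6\oplus A_2$ & $5,\ 8$ & $\C^*$\\ \hline
$(20,1)$ & $U\oplus E_8^{\oplus2}\oplus A_2$ & $6,\ 9$ & a point\\ \hline
\end{tabular}
\medskip
\caption{The types with $22-\rho-2s=0$}\label{tab}
\end{table}

The coordinates in the table are modular forms. Put $\E=\Z[\zeta]$, and let $\Gamma_n\subset GL_{n+1}(\E)$ be the unitary group of $-|z_0|^2+|z_1|^2+\dots+|z_n|^2$.

\begin{thm}\label{ring}
For $2\leq n\leq7$, the ring of modular forms for $\Gamma_n$ is a polynomial ring. The weights of its generators are the first $n+1$ terms of
\[ 6,\ 12,\ 18,\ 30,\ 24,\ 18,\ 12,\ 6. \]
In particular, the Baily-Borel compactifications of $\M_{10,6}$ and $\M_{8,7}$ are $\PP(1,2,3,3,4,5)$ and $\PP(1,2,2,3,3,4,5)$.
\end{thm}

Artebani, Sarti and Taki \cite{AST} extended the classification by lattices to all prime orders. Our method also applies to their list for order 5.

\begin{thm}\label{five}
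The seven moduli spaces of $K3$ surfaces with a non-symplectic automorphism of order 5 are rational.
\end{thm}

In section \ref{lat} we identify the lattices attached to the boundary types. Section \ref{mod} proves Theorems \ref{main} and \ref{ring}. There we show that, for $3\leq n\leq 7$, the ball quotient for $\Gamma_{n-1}$ is embedded in the one for $\Gamma_n$ as the zero set of a modular form, and we climb this chain one dimension at a time. Section \ref{ord5} treats order 5, and section \ref{exa} gives examples.

\begin{rem}
The new cases are the first two rows of Table \ref{tab} and $n=5,6,7$ in Theorem \ref{ring}. For $n\leq4$ the ball quotients are classical (see section \ref{exa}), and for $22-\rho-2s>0$ we quote rationality from \cite{MOT}.

Several ingredients come from earlier work. Allcock \cite{Al} studied $\Gamma_n$ for $n\leq7$ through its reflections. The orthogonality in Lemma \ref{roots} is taken from \cite{ACT}, and the Borcherds product for $n=4$ appears in \cite{AF}. Lifting a graded ring from an ample divisor is a standard method; see \cite{Mo}. Other free algebras of modular forms were found by Vinberg \cite{Vi} for orthogonal groups and by Wang and Williams \cite{WW} for unitary groups.
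\end{rem}

\section{Unimodular Eisenstein lattices}\label{lat}

Put $\theta=\sqrt{-3}$. Let $\Lambda_n$ be $\E^{n+1}$ with the Hermitian form
\[ h(z,z')=-z_0\bar z'_0+z_1\bar z'_1+\dots+z_n\bar z'_n, \]
so that $\Gamma_n=U(\Lambda_n)$. We identify $\Lambda_{n-1}$ with $\{z_n=0\}$, and $\Gamma_{n-1}$ with the subgroup fixing the last basis vector. The symbol $\E^k$ denotes the standard positive definite lattice. Its unitary group is $\mu_6\wr\Sy_k$. Set
\[ \CC_n=\{z\in\C^{n+1}\mid h(z,z)<0\},\qquad \B_n=\CC_n/\C^*. \]

A \textit{root} is a vector $r\in\Lambda_n$ with $h(r,r)=1$, and its \textit{mirror} is the hyperplane $r^\perp$ in $\CC_n$ or $\B_n$. A \textit{reflection} is a non-trivial element of $\Gamma_n$ that fixes pointwise a hyperplane meeting $\CC_n$. Each root spans an orthogonal summand of $\Lambda_n$, so its mirror is fixed by a reflection of order 6.

We use two classification results. An indefinite unimodular Hermitian $\E$-lattice is determined by its signature \cite[\S7]{Al}. A positive definite one of rank $k\leq5$ is isometric to $\E^k$ \cite{Fe}. In particular, all roots of $\Lambda_n$ are equivalent under $\Gamma_n$.

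For a pair $(X,\varphi)$, let $T=S^\perp\subset H^2(X,\Z)$. Through $\varphi^*$ it is an $\E$-module of rank $11-\rho/2$. There is a unique Hermitian form $h$ on $T$ with $(x,y)=-\Tr h(x,y)$, and it has one negative direction. Let $\B_T$ be the ball of negative lines in $T\otimes_\E\C$.

\begin{thm}[{\cite[\S11]{DK}, \cite[\S\S2--3]{MOT}}]\label{period}
The period map identifies $\M_{\rho,s}$ with
\[ \Bigl(\B_T\setminus\bigcup_{r\in T,\ (r,r)=-2}r^\perp\Bigr)\Big/\,U(T). \]
\end{thm}

\begin{prop}\label{ident}
If $22-\rho-2s=0$ and $n=s-1$, then $T\simeq\Lambda_n$. Hence $\M_{\rho,s}$ is the quotient by $\Gamma_n$ of the complement of the mirrors in $\B_n$.
\end{prop}

\begin{proof}
The Hermitian dual of $T$ is $\theta T^*$. Since $\varphi^*$ acts trivially on $T^*/T\simeq S^*/S$, we have $\theta T^*\subset T$. By assumption $T$ has rank $s$ over $\E$, so both $\theta T^*$ and $T$ have index $3^s$ in $T^*$. Thus $h$ is unimodular and $T\simeq\Lambda_n$. Finally $(r,r)=-2h(r,r)$.
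\end{proof}

\begin{lem}\label{roots}
Let $[z]\in\B_n$, and let $r_1,\dots,r_k$ represent the roots orthogonal to $z$ up to units. They are mutually orthogonal, so $\Lambda_n=\E^k\oplus\Lambda'$. The stabilizer of $[z]$ in $\Gamma_n$ is $(\mu_6\wr\Sy_k)\times G'$, where $G'$ is its stabilizer in $U(\Lambda')$.
\end{lem}

\begin{proof}
The form is positive definite on $z^\perp$. So $|h(r_i,r_j)|<1$ for $i\neq j$, and hence $h(r_i,r_j)=0$. The stabilizer permutes the roots orthogonal to $z$, so it preserves both summands.
\end{proof}

\begin{lem}\label{cusp}
For $n\geq1$ we can choose coordinates $(w,t,u)\in\E\oplus\E\oplus\E^{n-1}$ on $\Lambda_n$, with $u=(z_2,\dots,z_n)$, in which the form is $w\bar t+t\bar w+h(u,u)$. For $n\leq6$, every primitive isotropic vector is equivalent under $\Gamma_n$ to $e=(1,0,0)$.
\end{lem}

\begin{proof}
Let $v$ be a primitive isotropic vector. By unimodularity there is $v'$ with $h(v,v')=1$. As $\Tr\E=\Z$, we can make $v'$ isotropic by adding a multiple of $v$. Doing this in $\Lambda_1$ gives the coordinates. In general the orthogonal complement of $v$ and $v'$ is positive definite and unimodular of rank $n-1$, so it is $\E^{n-1}$ when $n\leq6$.
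\end{proof}

The stabilizer of the line $\C e$ is generated by the scalars $\mu_6$, the group $\mu_6\wr\Sy_{n-1}$ acting on $u$, and the translations
\begin{equation}\label{heis}
(w,1,u)\longmapsto(w-h(u,a)+b,\ 1,\ u+a),
\end{equation}
where $a\in\E^{n-1}$, $b\in\E$ and $b+\bar b=-h(a,a)$.

\section{The moduli spaces of non-symplectic automorphisms}\label{mod}

A \textit{modular form of weight $k$} is a $\Gamma_n$-invariant holomorphic function $f$ on $\CC_n$ with $f(\lambda z)=\lambda^{-k}f(z)$. For $n=1$ we also require it to be holomorphic at the cusp. Since $\mu_6\subset\Gamma_n$, the weight of a non-zero form is divisible by 6. We call $k/6$ its \textit{degree}.

Let $R_n$ be the graded ring of modular forms. By \cite{BB}, $Y_n=\Proj R_n$ is a normal projective variety, obtained from $\B_n/\Gamma_n$ by adding finitely many cusps. Let $\OO_n(j)$ be the coherent sheaf of local modular forms of degree $j$ on $Y_n$. It is the sheaf associated with $R_n(j)$. For $n\geq2$ its sections are subject to no condition at the cusps. Local arguments will be made in the analytic topology.

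\begin{lem}\label{vanish}
If $n\geq2$ and $j<0$, then $H^1(Y_n,\OO_n(j))=0$.
\end{lem}

\begin{proof}
Take a neat normal subgroup of finite index in $\Gamma_n$. On its Baily-Borel compactification the forms of weight 6 define an ample line bundle $L$, and $\OO_n(j)$ is a direct summand of the direct image of $L^j$. On a normal complex projective variety of dimension at least 2, a negative power of an ample line bundle has no $H^1$ \cite{Mu}.
\end{proof}

In the coordinates of Lemma \ref{cusp} we normalize $t=1$ and put $q=\exp(2\pi w/\sqrt3)$.

\begin{lem}\label{one}
The group $\Gamma_1$ is generated by scalars and reflections. Moreover $Y_1\simeq\PP^1$ and $R_1=\C[x,y]$, where $x$ and $y$ have degree 1 and
\[ x=1+O(q^2),\qquad y=q+O(q^2). \]
\end{lem}

\begin{proof}
In the coordinates $(w,t)$, the elements of determinant 1 are the matrices $\left(\begin{smallmatrix}a&b\theta\\c\theta&d\end{smallmatrix}\right)$ with $a,b,c,d\in\Z$ and $ad+3bc=1$. They act on $\tau=w/\theta$ in the upper half plane as the congruence group $\Gamma_0(3)$, and $q=e^{2\pi i\tau}$. Together with the scalars they generate a subgroup of index 2. The other coset contains the reflection that exchanges $w$ and $t$, which acts by $\tau\mapsto-1/(3\tau)$.

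So $\Gamma_1/\mu_6$ is the Fricke group of level 3, the triangle group of type $(2,6,\infty)$. The stabilizers of its two elliptic points are generated by the reflection above and by a reflection of order 6 in a root. This proves the first claim. These reflections fix the corresponding vectors of $\CC_1$, so forms of weight 6 have no forced zeros. They are the sections of a line bundle on $\PP^1$ of degree $3(1-\frac12-\frac16)=1$. As $q$ is a local coordinate at the cusp, the lemma follows.
\end{proof}

The inclusion $\B_{n-1}\subset\B_n$ induces a morphism $\iota:Y_{n-1}\to Y_n$. Its image $H_n$ is the closure of the image of the mirrors.

\begin{prop}\label{restr}
Let $2\leq n\leq7$. Then $\iota$ is injective. The restriction map $\OO_n(j)\to\iota_*\OO_{n-1}(j)$ is surjective, except at the cusp when $n=2$. There its image consists of the series in $q$ without linear term.
\end{prop}

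\begin{proof}
(Step 1) \textit{Injectivity.}
Let $r$ be the last basis vector. Suppose that $\gamma\in\Gamma_n$ maps $[z]\in\B_{n-1}$ to $[z']\in\B_{n-1}$. Both $r$ and $\gamma r$ are orthogonal to $z'$. By Lemma \ref{roots}, an element of the stabilizer of $[z']$ maps $\gamma r$ to $r$. So we may assume that $\gamma\in\Gamma_{n-1}$. Since $Y_{n-1}$ has only one cusp, $\iota$ is injective.

\medskip
(Step 2) \textit{Interior points.}
Apply Lemma \ref{roots} to $[z]\in\B_{n-1}$, with $r_k=r$, and put $t_i=h(\,\cdot\,,r_i)$. The stabilizers of $[z]$ in $\Gamma_n$ and in $\Gamma_{n-1}$ are
\[ (\mu_6\wr\Sy_k)\times G'\quad\text{and}\quad(\mu_6\wr\Sy_{k-1})\times G', \]
with the same group $G'$. A germ of $\OO_{n-1}(j)$ is therefore a holomorphic function of a vector in $\Lambda'\otimes_\E\C$ and of the $k-1$ elementary symmetric functions of $t_1^6,\dots,t_{k-1}^6$. Replace the latter by the first $k-1$ elementary symmetric functions of $t_1^6,\dots,t_k^6$. The result has the same homogeneity, is invariant under the larger stabilizer, and restricts to the given germ on $t_k=0$.

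\medskip
(Step 3) \textit{The cusp.}
Near the cusp $\C e$, the sheaf $\OO_n(j)$ is freely generated by $t^{-6j}$. So we may take $j=0$. Put $N=n-1$. A germ has an expansion $\sum_{d\geq0}f_d(u)q^d$. Invariance under (\ref{heis}) means that
\begin{equation}\label{theta}
f_d(u+a)=(-1)^{d\,h(a,a)}\exp\Bigl(\frac{2\pi d}{\sqrt3}\bigl(h(u,a)+\tfrac12h(a,a)\bigr)\Bigr)f_d(u)
\end{equation}
for $a\in\E^N$. Thus $f_d$ is a section of the $d$-th power of an ample line bundle on $(\C/\E)^N$. The quotient of a horoball by the translations is a punctured disc bundle in the dual line bundle. It follows that a neighborhood of the cusp in $Y_n$ is a neighborhood of the vertex in $\Spec\Theta_N$, where $\Theta_N$ is the ring spanned by the functions $f_d(u)q^d$ that satisfy (\ref{theta}) and are invariant under $\mu_6\wr\Sy_N$.

Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\E\subset\C$. For $N=d=1$, equation (\ref{theta}) is the transformation law of $\sigma$. We have $\sigma(\varepsilon u)=\varepsilon\sigma(u)$ for $\varepsilon\in\mu_6$, and $\wp'^2=4\wp^3-g_3$ with $g_3\neq0$. Put
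\[ p_2=\sigma^2\wp,\quad p_3=-\tfrac12\sigma^3\wp',\quad \alpha=p_2^3,\quad\beta=p_2^3-p_3^2=\tfrac14g_3\sigma^6. \]

Let $V_d$ be the space of $\mu_6$-invariant solutions of (\ref{theta}) in one variable. Dividing by $\sigma^d$, we see that it is spanned by the functions $\sigma^d\wp^i\wp'^m$ with $2i+3m\leq d$ and $2i+3m\equiv d\pmod 6$. Write $d=2i+3m+6l$ with $0\leq i\leq2$ and $0\leq m\leq1$. Then
\[ V_d=p_2^{\,i}\,p_3^{\,m}\cdot\{\text{forms of degree $l$ in $\alpha,\beta$}\}. \]

The part of degree $d$ of $\Theta_N$ is the space of symmetric tensors in $V_d^{\otimes N}$. By the fundamental theorem on symmetric polynomials, for $N\geq1$ the ring $\Theta_N$ is generated by
\[ P_2=q^2\prod_{\nu=1}^Np_2(u_\nu),\qquad P_3=q^3\prod_{\nu=1}^Np_3(u_\nu) \]
and the coefficients $C_0,\dots,C_N$ of
\[ q^6\prod_{\nu=1}^N\bigl(\alpha(u_\nu)+\lambda\beta(u_\nu)\bigr)=\sum_{i=0}^NC_i\lambda^i. \]

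Restriction to $Y_{n-1}$ sets $u_N=0$. We have $p_2(0)=p_3(0)=\alpha(0)=1$ and $\beta(0)=0$. If $N\geq2$, then $P_2,P_3,C_0,\dots,C_{N-1}$ restrict to the generators of $\Theta_{N-1}$, so the map of local rings is surjective. If $N=1$, the generators restrict to $q^2,q^3,q^6,0$, so the image is $\C\{q^2,q^3\}$.
\end{proof}

Next we construct an equation for $H_n$.

\begin{lem}\label{borch}
For $1\leq n\leq7$ there is a holomorphic function $\Delta_n$ of weight $6(8-n)$ on $\CC_n$ that vanishes to order 6 along each mirror and nowhere else. It transforms under $\Gamma_n$ by a character $\chi_n$ of finite order, and $\chi_n$ restricts to $\chi_{n-1}$.
\end{lem}

\begin{proof}
Let $L$ be $\Lambda_7$ with the bilinear form $-\Tr h$. It is an even lattice of signature $(2,14)$ and level 3, with $L^*=\theta^{-1}L$ and $|L^*/L|=3^8$. Let $\mathbf e_\delta$ $(\delta\in L^*/L)$ be the standard basis of its Weil representation. As $3^8$ is a square, $\Gamma_0(3)$ fixes $\mathbf e_0$. The matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and its inverse send $\mathbf e_0$ to $-3^{-4}\sum_\delta\mathbf e_\delta$.

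Consider the form
\[ f(\tau)=\eta(\tau)^{-6}\eta(3\tau)^{-6}=e^{-2\pi i\tau}+6+\cdots \]
of weight $-6$ for $\Gamma_0(3)$. It satisfies $f|J=-27f(\tau/3)$. Summing the translates of $f\mathbf e_0$ over the four cosets of $\Gamma_0(3)$ in $SL_2(\Z)$, as in \cite[\S6]{Sc}, we get the vector-valued modular form
\[ F=f\,\mathbf e_0+\sum_\delta f_\delta\,\mathbf e_\delta. \]
Here $f_\delta$ is the sum of those terms of $f(\tau/3)$ whose exponent is congruent to $(\delta,\delta)/2$ modulo 1. The constant term of $F$ at $\mathbf e_0$ is $12$. Its principal part is
\[ e^{-2\pi i\tau}\,\mathbf e_0+\sum_{(\delta,\delta)/2\equiv-1/3}e^{-2\pi i\tau/3}\,\mathbf e_\delta. \]

By Borcherds' theorem \cite[Theorem 13.3]{Bo1}, there is a holomorphic form $\Psi$ of weight $12/2=6$ on the type IV domain of $L$. It has simple zeros along the hyperplanes $v^\perp$, where $v\in L$ and $(v,v)=-2$, or $v\in L^*$ and $(v,v)=-2/3$. It has no other zeros. Since $F$ is invariant under $O(L)$, the form $\Psi$ transforms under $O^+(L)$ by a character, which has finite order \cite{Bo2}.

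Identify $\C^8$ with the $\zeta$-eigenspace in $L\otimes\C$, and let $\Delta_7$ be the restriction of $\Psi$ to $\CC_7$. The vectors $v$ above are the roots $r$ and the vectors $r/\theta$. Up to sign, each mirror comes from three vectors of each kind. So $\Delta_7$ has the required divisor.

Now define $\Delta_{n-1}=(\Delta_n/z_n^6)|_{z_n=0}$ by descending induction. This raises the weight by 6 and restricts the character. By Lemma \ref{roots}, the other mirrors that meet $\CC_{n-1}$ belong to roots of $\Lambda_{n-1}$. So the divisor is again as required.
\end{proof}

\begin{prop}\label{char}
The characters $\chi_n$ are trivial. Thus $\Delta_n$ is an element of $R_n$ of degree $8-n$.
\end{prop}

\begin{proof}
Scalars lie in $\ker\chi_n$, because the weight is divisible by 6. If $\gamma$ is a reflection and $\Delta_n$ vanishes to order $m$ along its fixed hyperplane, then $\chi_n(\gamma)=(\det\gamma)^m$. This equals 1, since $m$ is 0 or 6. By Lemma \ref{one}, $\chi_1$ is trivial.

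Let $n\geq2$, and assume that $\chi_n$ is trivial on $\Gamma_{n-1}$. By Lemma \ref{roots}, the stabilizer of a point of $\B_{n-1}$ is generated by reflections and elements of $\Gamma_{n-1}$. So it lies in $\ker\chi_n$.

The stabilizer of $\C e$ also lies in $\ker\chi_n$. Indeed, let $a$ lie in one coordinate summand of $\E^{n-1}$, and let $\varepsilon=e^{\pi i/3}$. The commutator of the reflection that multiplies this summand by $\varepsilon$ with a translation by $a$ is a translation by $(\varepsilon-1)a$, and $\varepsilon-1$ is a unit. Hence every translation (\ref{heis}) is a product of commutators and a translation with $a=0$. The latter belongs to $\Gamma_1$.

Let $m$ be the order of $\chi_n$, and let $Y'$ be the Baily-Borel compactification for $\ker\chi_n$. We have shown that the Galois group of the cyclic cover $Y'\to Y_n$ acts freely over $H_n$. The homeomorphism $Y_{n-1}\to H_n$ lifts to $Y'$. So the preimage of $H_n$ consists of $m$ disjoint copies of $H_n$. But this preimage is the zero set of $\Delta_n$, which supports an ample divisor on $Y'$ and is therefore connected. Hence $m=1$.
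\end{proof}

A local modular form that vanishes on a mirror does so to order at least 6, by invariance under the reflection of order 6. For $2\leq n\leq7$ we therefore have an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\OO_n(j-8+n)\xrightarrow{\ \Delta_n\ }\OO_n(j)\longrightarrow\iota_*\OO_{n-1}(j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ring}]
(Case 1) $n=2$.
By Lemma \ref{one}, the forms in $R_1$ without linear term in $q$ make up the subring $\C[x,y^2,y^3]$. By Proposition \ref{restr}, its elements of degree $j$ are the global sections of the image of the last map in (\ref{seq}). For $j\leq3$ we have $H^1(\OO_2(j-6))=0$ by Lemma \ref{vanish}. So $x,y^2,y^3$ lift to forms $x_1,x_2,x_3\in R_2$ of degrees $1,2,3$, and
\[ R_2/(\Delta_2)\simeq\C[x,y^2,y^3]. \]
Thus $x_1,x_2,x_3,\Delta_2$ generate $R_2$, and $x_3^2-x_2^3=c\Delta_2$ for a constant $c$.

Suppose that $c=0$. Then $x_3/x_2$ is holomorphic, since its square is $x_2$. It restricts to $y\notin\C[x,y^2,y^3]$, which is impossible. So $c\neq0$, and $x_1,x_2,x_3$ generate $R_2$. They are algebraically independent because $\dim R_2=3$.

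\medskip
(Case 2) $3\leq n\leq7$.
By induction, $R_{n-1}$ is a polynomial ring in $n\geq3$ variables. Hence $H^1(\OO_{n-1}(j))=0$ for all $j$. The last map in (\ref{seq}) is surjective by Proposition \ref{restr}, so
\[ H^1(\OO_n(j-8+n))\longrightarrow H^1(\OO_n(j)) \]
is surjective for all $j$. Since $8-n>0$, Lemma \ref{vanish} and induction on $j$ give $H^1(\OO_n(j))=0$ for all $j$. Taking global sections in (\ref{seq}), we obtain $R_n/(\Delta_n)\simeq R_{n-1}$.

So $R_n$ is generated by $\Delta_n$ and lifts of the $n$ generators of $R_{n-1}$. As $\dim R_n=n+1$, it is a polynomial ring, and the new generator has weight $6(8-n)$. The last assertion of the theorem is the case $n=5,6$, by Proposition \ref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $n=s-1$, so that $0\leq n\leq6$. We apply Proposition \ref{ident}. For $n=0$ the ball is a point. For $n=1$ we remove the cusp and one further point from $Y_1\simeq\PP^1$.

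For $n\geq2$ the only cusp lies on $H_n$, so $\M_{\rho,s}=Y_n\setminus\{\Delta_n=0\}$. If $n=2$, this is the complement of $x_3^2=x_2^3$ in $\PP(1,2,3)$. If $n\geq3$, then $\Delta_n$ is a coordinate of degree $8-n$ on a weighted projective space. Hence $\M_{\rho,s}\simeq\C^n/\mu_{8-n}$, where the weights are the first $n$ terms of $1,2,3,5,4,3$. Reducing them modulo $8-n$ gives Table \ref{tab}.

(2) The varieties in Table \ref{tab} are open subsets of toric varieties, so they are rational. The types with $22-\rho-2s>0$ are covered by \cite[Theorem 1.1]{MOT}.
\end{proof}

\section{Automorphisms of order 5}\label{ord5}

Let $\xi=e^{2\pi i/5}$. We now consider pairs $(X,\varphi)$ with $\varphi$ of order 5 and $\varphi^*\omega_X=\xi\omega_X$. Then $S^*/S\simeq(\Z/5\Z)^s$. By \cite{AST}, the types $(\rho,s)$ are
\[ (2,1),\quad(6,2),\quad(10,1)\quad\text{and}\quad(18-4n,\,n+1)\quad(0\leq n\leq3), \]
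and each has an irreducible moduli space of dimension $(18-\rho)/4$. The first three types have a fixed curve of genus $2$, $1$, $1$ respectively. The others have no fixed curve of positive genus.

\begin{proof}[Proof of Theorem \ref{five}]
(Case 1) \textit{The first three types.}
We use the projective models of \cite[\S5]{AST}. For type $(2,1)$, take the double planes
\[ w^2=x^5y+z^6+a_2y^2z^4+a_3y^3z^3+\dots+a_6y^6,\qquad x\mapsto\xi x. \]
The map to the plane is given by the fixed curve of genus 2. So an isomorphism of pairs comes from a linear map commuting with $\varphi$, and the form of the equation forces this map to be diagonal. Hence an open subset of $\PP(2,3,4,5,6)$ injects into the moduli space.

For types $(6,2)$ and $(10,1)$, take
\[ y^2=x^3+(a_0+a_1t^5)x+b_0+b_1t^5+b_2t^{10},\qquad t\mapsto\xi t, \]
with $b_2=0$ for the latter. The fixed elliptic curve determines the fibration. So the pair determines the coefficients up to the two-dimensional torus that rescales $t$ and $(x,y)$. The field of rational invariants of a linear torus action is purely transcendental.

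In all three cases the dimensions agree, so the moduli spaces are rational.

\medskip
(Case 2) \textit{The types $(18-4n,n+1)$.}
Put $\kappa=(1+\sqrt5)/2$. Give $T_n=\Z[\xi]^{n+1}$ the Hermitian form $h=\mathrm{diag}(-\kappa,1,\dots,1)$, whose conjugate under $\sqrt5\mapsto-\sqrt5$ is positive definite. With the form $-\Tr_{\Q(\xi)/\Q}(\kappa h/\sqrt5)$, it is an even lattice of signature $(2,4n+2)$ with dual $(1-\xi)^{-1}T_n$.

For $n\leq3$ it embeds primitively in the $K3$ lattice, and $O(S)\to O(S^*/S)$ is surjective for its complement $S$ \cite[Corollary 1.12.3, Theorem 1.14.2]{Ni1}. So every element of $U(T_n)$ extends to the $K3$ lattice, and multiplication by $\xi$ extends by the identity on $S$. By \cite[\S9]{AST}, the moduli space is an open subset of the compact ball quotient $Z_n=\B_n/U(T_n)$.

The variety $Z_2$ is the moduli space of stable binary quintics, and the mirrors of the vectors of norm 1 map onto the discriminant curve \cite{Sh,DM,Ko}. The invariants of degrees $4,8,12$ identify $Z_2$ with $\PP(1,2,3)$. The discriminant can be taken as the invariant of degree 8, so it defines a rational curve of class $\OO(2)$.

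The periods of a quintic $f$ are integrals of $f(x)^{-2/5}dx$. They are multiplied by $\lambda^{-2/5}$ when $f$ is multiplied by $\lambda$. Thus forms of weight $10j$ correspond to invariants of degree $4j$, and their sheaf is $\OO(j)$.

Lemma \ref{roots} holds for $T_n$ with $\mu_{10}$ in place of $\mu_6$, because $|h(r_i,r_j)|<1$ in every complex embedding. So do Steps 1 and 2 of Proposition \ref{restr}. Hence $Z_{n-1}\to Z_n$ is a closed embedding. In particular $Z_1$ is the discriminant curve, and only $Z_3$ remains.

Let $H\simeq Z_2$ be the divisor in $Z_3$ obtained in this way. Local sections of $\OO(jH)$ are invariant functions with poles of order at most $10j$ along the mirrors over $H$. Multiplying by $z_3^{10j}$ and setting $z_3=0$ gives a form of weight $-10j$ with poles of order at most $10j$ along the mirrors of $\B_2$. By Step 2, every such germ arises. These germs form the sheaf $\OO(-j+2j)$, so we have exact sequences
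\begin{equation}\label{seq5}
0\to\OO_{Z_3}((j-1)H)\to\OO_{Z_3}(jH)\to\OO_{\PP(1,2,3)}(j)\to0.
\end{equation}

In particular $H|_H$ is ample, so $H$ is nef and big. As $Z_3$ has quotient singularities, the Kawamata-Viehweg theorem gives $H^1(\OO(-H))=0$. By (\ref{seq5}) and induction, $H^1(\OO(jH))=0$ for all $j\geq-1$. It follows as in section \ref{mod} that $\bigoplus_{j\geq0}H^0(\OO(jH))$ is a polynomial ring with generators of degrees $1,1,2,3$. Since $H$ is big, $Z_3$ is birational to $\PP(1,1,2,3)$.
\end{proof}

\section{Examples}\label{exa}

The proof of Theorem \ref{ring} does not use the invariants of binary or cubic forms. The classical cases therefore give an independent check.

\begin{example}
For $n=2$, the ball quotient parametrizes the Picard curves $y^3=f_4(x)$ \cite{Shi}. Our relation $c\Delta_2=x_3^2-x_2^3$ matches the formula $I^3-27J^2$ for the discriminant of a quartic.

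For $n=3$, it parametrizes six unordered points on a line \cite{DM}. The entry $\frac15(1,2,3)$ for $\M_{14,4}$ is Igusa's description of the moduli space of curves of genus 2 \cite{Ig}.

For $n=4$, it parametrizes cubic surfaces \cite{ACT}. The generators of $R_4$ correspond to the classical invariants of degrees $8,16,24,32,40$, and $\Delta_4$ to the discriminant, of degree 32.
\end{example}

\begin{example}
Let $\varphi$ have order 3 and only isolated fixed points. Then $X/\langle\varphi\rangle$ is a log Enriques surface of index 3 with three singular points of type $\frac13(1,1)$, and $X$ is its canonical cover. One such surface, due to Zhang, is described in \cite[\S4]{Ta}. The quotient determines the pair $(X,\varphi)$. By Theorem \ref{main}, the isomorphism classes of these log Enriques surfaces correspond bijectively to the points of $\C^2\times(\C^4/\pm1)$.
\end{example}

\end{document}
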